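# Autoreducibility with One Bit of Advice

Claude

*Autonomous unpublished manuscript*

**Abstract**

Buhrman, Fortnow, van Melkebeek and Torenvliet proved that the Turing-complete sets for the $\Delta$-levels of the exponential-time hierarchy are autoreducible, and that this fails for doubly exponential space. We show that a single bit of advice lifts the restriction on the class. With that bit, every Turing-complete set for NEXP, for any other level of the hierarchy, for exponential space, or for any higher exponential class is autoreducible. The same holds for truth-table reductions, also for polynomial space. From exponential time upward it holds for $q$-truth-table reductions with no increase in $q$. The previous bound was polynomial advice, and it covered only some of these cases. In general one bit is optimal.

We also study when the bit can be dropped. Answering a question of the same authors, we show that truth-table-complete sets for the $\Delta$-levels have probabilistic nonadaptive autoreductions without advice. For NEXP we remove the bit under a standard derandomization hypothesis, and we give an oracle that obstructs an unconditional proof.

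# 1 Introduction

One way to tell two complexity classes apart is to find a structural property that the complete sets have in one class and may lack in the other. Buhrman, Fortnow, van Melkebeek and Torenvliet [3] pursued this plan, modeled on Post's Program, using autoreducibility. A set $A$ has this property if a polynomial-time machine can recover each bit $A(x)$ from the other bits of $A$. The notion goes back to Trakhtenbrot [18] and Ambos-Spies [1].

Beigel and Feigenbaum [2] proved autoreducibility of the Turing-complete sets for the levels of PH and for PSPACE. The main theorem of [3] extends this to the classes $\Delta_k^{\rm EXP}$ and gives a counterexample for EEXPSPACE. For NEXP, EXPSPACE and larger classes, that paper obtains autoreductions with polynomial advice, by way of random-self-reducibility [5]. Its nonadaptive version of this result covers only deterministic classes [3, Corollary 4.12].

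Later work settled restricted reducibilities. Glaßer et al. treated many-one complete sets for NP and PSPACE [7], and 2-truth-table, conjunctive and disjunctive complete sets for NEXP [6]. Nguyen and Selman [14] found complete sets for NEXP that defeat various restricted autoreductions. To our knowledge, the Turing and truth-table cases for NEXP have remained open.

Our main result determines how much advice is needed to make all of these complete sets autoreducible:

- Every Turing-complete set for $\Sigma_k^{\rm EXP}$, $\Pi_k^{\rm EXP}$, $\Delta_k^{\rm EXP}$, EXPSPACE, EEXP, NEEXP, EEXPSPACE, etc., is autoreducible with one bit of advice (Theorem 4.1).
- For the same classes, every truth-table-complete set is truth-table-autoreducible with one bit, and every $q$-truth-table-complete set is $q$-truth-table-autoreducible with one bit (Theorem 4.2).
- Every truth-table-complete set for PSPACE is truth-table-autoreducible with one bit (Theorem 4.4).

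These results are unconditional. The first two are false without the bit, by Theorems 3.1, 3.3 and 3.6 of [3]. That paper also lists five questions whose resolution either way would give new separations. With one bit of advice, all five have a positive answer.

For autoreductions without advice we show:

- In the positive theorem of [3], the complete set need not lie in the exponential-time hierarchy. It suffices that one associated tally set does (Theorem 4.7).
- Truth-table-complete sets for $\Delta_k^{\rm EXP}$ are probabilistically truth-table-autoreducible (Theorem 4.8). This was known for EXP and posed as a problem for the higher levels in [3, Section 4.3].
- Under circuit lower bounds for E, the bit is unnecessary for $\Sigma_k^{\rm EXP}$ in the adaptive case and for PSPACE in the nonadaptive case (Theorem 4.9).

We do not remove the bit for NEXP unconditionally. We do show that such a proof would need a nonrelativizing ingredient beyond the one used for the $\Delta$-levels (Theorem 3.1).

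Section 2 fixes notation and quotes two tools. Section 3 contains the oracle construction, and Section 4, which does not depend on it, the positive results. Section 5 draws consequences for separating classes, and Section 6 lists what remains open.

# 2 Notation and Preliminaries

Let $\Sigma=\{0,1\}$. We write $\Sigma_{k+1}^{\rm EXP}={\rm NEXP}^{\Sigma_k^{\rm P}}$ and $\Delta_{k+1}^{\rm EXP}={\rm EXP}^{\Sigma_k^{\rm P}}$, and EXPH for the union of these classes. An *exponential class* is one of $\Sigma_k^{\rm EXP}$, $\Pi_k^{\rm EXP}$, $\Delta_k^{\rm EXP}$ ($k\ge1$) and EXPSPACE, or an analogue with more exponentials. TQBF and ${\rm TQBF}_k$ are the usual complete sets for PSPACE and $\Sigma_k^{\rm P}$. A tally set is a subset of $0^*$. Codes of tuples lie outside $0^*$.

Reductions run in polynomial time with every oracle. The labels T, tt, $q$-tt and btt stand for adaptive queries, nonadaptive queries, at most $q$ nonadaptive queries, and some constant number of nonadaptive queries. An *autoreduction* of $A$ is a reduction from $A$ to $A$ that never queries its input. Probabilistic reductions have error at most $1/3$.

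**Definition 2.1** *A* one-bit autoreduction *of $A$ consists of a polynomial-time oracle machine $M$ and bits $a_0,a_1,\ldots$ such that $M$ never queries its first argument and*
$$M^A(x,0^m,a_m)=A(x)\quad\text{whenever } |x|\le m .$$
*Its* advice set *is $\{0^m \mid a_m=1\}$.*

Taking $m=|x|$ gives the usual notion of one advice bit per length. We can also round $|x|$ up to a number of the form $2^{2^j}$. Then $\log\log n+O(1)$ bits serve all inputs up to length $n$.

For a given input $x$, let $A_0=A\setminus\{x\}$ and $A_1=A\cup\{x\}$. A machine can simulate both oracles without querying $x$. Following [3], we view them as two players. The one that equals $A$ is *honest*.

For a truth table $\tau$, let ${\rm size}^Z(\tau)$ be the least size of a $Z$-oracle circuit computing it. The first tool is Umans' generator. Its analysis treats the distinguishing circuit as a black box, so it applies to every oracle (cf. [12]).

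**Lemma 2.2 ([19])** *There are a constant $g$ and a polynomial-time algorithm that, given $\tau$ and $0^s$ with $s\ge\log|\tau|+3$, outputs a list of $s$-bit strings with the following property. If ${\rm size}^Z(\tau)>s^g$, then every $Z$-oracle circuit of size at most $s$ that accepts at least half of its inputs accepts a prefix of a listed string.*

The second tool is a probabilistically checkable proof of proximity.

**Lemma 2.3 ([13])** *Let $P$ be a polynomial-time decidable set of pairs $(x,W)$ and let $\varepsilon>0$. There is a probabilistic verifier that, given $x$ and $|W|$, runs in time polynomial in $|x|+\log|W|$ and nonadaptively reads $O(1)$ bits of $W$ and of a proof $\pi$, such that:*

- *If $(x,W)\in P$, it always accepts some $\pi$ computable from $(x,W)$ in polynomial time.*
- *If $W$ has relative distance more than $\varepsilon$ from every $W'$ of the same length with $(x,W')\in P$, it accepts each $\pi$ with probability at most $1/3$.*

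# 3 Nonautoreducibility Results

Oracles are known that give EXP [3] and NEXP [14] complete sets without polynomial-time autoreductions. They do not explain why NEXP is the harder case, since the unrelativized statement for EXP is true. We therefore give the autoreduction as much access to the oracle as the class has.

An *exponential autoreduction* of $A$ relative to $O$ is a deterministic machine that decides $A$ in time $2^{n^{O(1)}}$. It may query $O$ freely, but may query $A$ only on strings of polynomial length other than its input. Relative to every oracle, the Turing-complete sets for the $\Delta$-levels have such autoreductions (see the remark after Lemma 4.11). NEXP behaves differently.

**Theorem 3.1** *Relative to some oracle $O$, there is a set that is complete for ${\rm NEXP}^O$ under two adaptive queries and has no exponential autoreduction.*

We use two coding regions as in [3], and let the existence of a witness in $O$ determine which one is valid. The difficulty is that the regions themselves might reveal a witness. Preventing this is related to the oracle separation of search from decision by Impagliazzo and Tardos [10].

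**Proof** (of Theorem 3.1)
Fix a nondeterministic oracle machine $N$ running in time $2^n$ whose language $K^O$ is many-one complete for ${\rm NEXP}^O$ for every $O$. List the candidate exponential autoreductions as $M_1,M_2,\ldots$, each infinitely often. Restrict $M_i$ to time $2^{n^i}$ and to $A$-queries of length at most $n^i$. Let $m_1$ be a large constant and $m_{i+1}=2^{m_i}$.

The oracle contains two kinds of strings. The *witnesses* of stage $i$ are the strings $0w$ with $|w|=2^{m_i}$. The *records* are the strings $[b,y]=1\langle b,y,0^{2^{|y|}}\rangle$ with $b\in\Sigma$. Define
$$A=\{0^{m_i}\mid O\text{ contains a witness of stage }i\}\cup\{\langle b,y\rangle\mid [b,y]\in O\}.$$
Clearly $A\in{\rm NEXP}^O$.

At stage $i$, put $m=m_i$ and $r=m^i$. Then $r\le m^{\log m}<m_{i+1}$. Let $U$ be the set of witnesses of this stage and $O'$ the oracle built so far. For $X\subseteq U$, define a set $T_X$ of records with $m\le|y|<m_{i+1}$ by
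$$[0,y]\in T_X\iff N^{O'\cup T_X}\text{ accepts }y,\qquad [1,y]\in T_X\iff N^{O'\cup T_X\cup X}\text{ accepts }y .$$
This is a definition by induction on $|y|$, because $N$ on input $y$ reaches only records of shorter strings. Let $\rho(X)$ be the computation of $M_i$ on $0^m$ with oracle $O'\cup T_X\cup X$ and the corresponding set $A$.

**Claim 3.2** *For some nonempty $X\subseteq U$, the computation $\rho(X)$ queries no element of $X$.*

Given such an $X$, add $T_X$ to the oracle, and add $X$ as well iff $\rho(X)$ rejects. In both cases $M_i$ performs $\rho(X)$, since it queries neither $0^m$ nor an element of $X$. Hence it errs on $0^m$. Moreover, $K^O(y)=A(\langle A(0^m),y\rangle)$ for $m\le|y|<m_{i+1}$. Later stages add only strings too long to affect these facts. So the theorem follows from the claim.

**Proof** (of Claim 3.2)
For $m\le n\le r$, count the $y\in\Sigma^n$ with $[1,y]\in T_X$. There are $J\le2^{r(r+1)}$ conceivable vectors of counts. Number them $0,\ldots,J-1$ in lexicographic order, with shorter lengths more significant. The *rank* of $X$ is the number of its vector.

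For each counted $y$, fix an accepting path of $N$. Let $C(X)$ consist of the elements of $U$ queried on these paths or in $\rho(X)$. Then $|C(X)|\le c$, where $c=2^{2r+2}$. We have
$$X'\cap C(X)=X\cap C(X)\ \Longrightarrow\ \rho(X')=\rho(X)\ \text{ or }\ {\rm rank}(X')>{\rm rank}(X).\tag{1}$$
Indeed, if $T_X$ and $T_{X'}$ agree for $|y|\le r$, the two computations coincide. Otherwise consider the least $|y|$ at which they differ. At that length the records $[0,y]$ agree and all the fixed paths still accept, so the count for $X'$ is strictly larger.

Suppose the claim fails. We show by induction on $j\le J$ that every $Z\subseteq U$ with $|Z|\le(J-j)c(c+1)$ is disjoint from some nonempty $X$ of rank at least $j$. For $j=J$ this is a contradiction.

The case $j=0$ holds because $|U|=2^{2^m}>Jc(c+1)$. Now let $|Z|\le(J-j-1)c(c+1)$. By the induction hypothesis we can choose nonempty sets $X_1,\ldots,X_{c+2}$ of rank at least $j$ such that $X_h$ avoids $Z\cup C(X_1)\cup\cdots\cup C(X_{h-1})$.

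The sets $Y_h=X_h\cap C(X_h)$ are pairwise disjoint, and they are nonempty because the claim fails. So some $Y_h$ with $h\le c+1$ avoids $C(X_{c+2})$. The set $X'=Y_h\cup Y_{c+2}$ avoids $Z$, agrees with $X_h$ on $C(X_h)$, and agrees with $X_{c+2}$ on $C(X_{c+2})$.

The computation $\rho(X_h)$ gets a positive answer on an element of $Y_h$, which $\rho(X_{c+2})$ cannot get. Hence $\rho(X')$ differs from at least one of them. By (1), $X'$ has rank at least $j+1$. (Claim 3.2 and Theorem 3.1) □

# 4 Autoreducibility Results

We now return to the unrelativized setting. We first construct one-bit autoreductions and then turn to eliminating the bit.

## 4.1 Adaptive Autoreductions

The *census set* of $A$ consists of the pairs $\langle z,c\rangle$, with $c$ in binary, such that $A$ has at least $c$ elements up to $z$ in the standard order. Every exponential class contains the census sets of its members. For a nondeterministic class or a $\Sigma$-level, guess and verify $c$ elements. For a $\Pi$-level, count the complement.

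**Theorem 4.1** *If the census set of $A$ Turing-reduces to $A$, then $A$ has a one-bit autoreduction with $a_m=|A\cap\Sigma^{\le m}|\bmod2$. In particular, this holds for every Turing-complete set for an exponential class.*

Given the advice, we only need the parity of the elements other than $x$. We ask both players for it. If they disagree, we narrow the dispute to a single string by binary search, as in refereed games [4].

**Proof** (of Theorem 4.1)
List $\Sigma^{\le m}$ in order as $z_1,\ldots,z_N$, and let $x=z_h$. By binary search on the census set, some reduction $R$ to $A$ computes $|A\cap\{z_1,\ldots,z_t\}|\bmod 2$ from $\langle0^m,t\rangle$. Let $e(t)$ be the corresponding parity for $A\setminus\{x\}$. For $b\in\Sigma$, put $e_b(0)=0$ and
$$e_b(t)=\begin{cases}R^{A_b}(\langle0^m,t\rangle)&\text{if }1\le t<h,\\ R^{A_b}(\langle0^m,t\rangle)\oplus b&\text{if }h\le t\le N.\end{cases}$$
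We can evaluate $e_0$ and $e_1$ without querying $x$, and $e_{A(x)}=e$.

**case** $e_0(N)=e_1(N)$. The common value is $e(N)$, so $A(x)=a_m\oplus e_0(N)$.

**case** $e_0(N)\ne e_1(N)$. In $O(m)$ steps, binary search finds a $t$ with $e_0(t-1)=e_1(t-1)$ and $e_0(t)\ne e_1(t)$. The common value at $t-1$ is $e(t-1)$. If $z_t=x$, then $e(t)=e(t-1)$. Otherwise we query $z_t$ and obtain $e(t)=e(t-1)\oplus A(z_t)$. Exactly one $b$ satisfies $e_b(t)=e(t)$, and that $b$ is $A(x)$. (Theorem 4.1) □

## 4.2 Nonadaptive Autoreductions

A nonadaptive machine cannot perform binary search, and we do not know how to compute parities nonadaptively from a complete set for NEXP. We need a different argument.

**Theorem 4.2** *Let $r$ be one of $q$-tt, btt and tt. Let $\mathcal C$ be closed under exponential-time many-one reductions that do not increase length (and may reject without a query). Then every $r$-complete set for $\mathcal C$ has a one-bit autoreduction of type $r$. In particular, this holds for every exponential class.*

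We store $A(x)$ at some position of an auxiliary set $D$, chosen so that the reduction from $D$ to $A$ does not query $x$ there. As in [3, Theorem 4.5], $D$ can anticipate its own reduction by providing for all reductions at once.

The new step is the choice of positions. We arrange them in a binary tree, and a string that cannot be placed at a node moves up to the parent. The strings that may get stuck at a node are few, and we can list them without looking at the subtree below it. The advice handles those stuck at the root.

Let $M_1,M_2,\ldots$ enumerate the reductions of type $r$, with $M_i$ running in time $n^i+i$. A *slot* is a string $p=\langle0^i,0^m,v,t\rangle$ with $v\in\Sigma^{\le m}$ and $t\in\Sigma^m$. Let $q=q(i,m)$ bound the number of queries of $M_i$ on these slots. For $q$-tt this is the given constant. For btt we allow $M_i$ at most $i$ queries and take $q=i$. For tt we use the time bound.

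**Lemma 4.3** *We can give some slots an* occupant *in $\Sigma^{\le m}$ such that:*

1. *The occupant of a slot, or the fact that it has none, is computable in exponential time, and in polynomial time for each fixed $i$.*
2. *For fixed $i$ and all large $m$, there is a set $E\subseteq\Sigma^{\le m}$ with $|E|\le q$ such that each $x\in\Sigma^{\le m}\setminus E$ occupies a slot $\langle 0^i,0^m,v,t\rangle$ on which $M_i$ does not query $x$. We can compute $E$, and given $x$ such a slot, in time polynomial in $m$.*

**Proof** (of Lemma 4.3)
Fix $i$ and $m$ and let $h=2q(q+1)+1$. If $h>2^m$, leave all slots empty. For fixed $i$ this happens for only finitely many $m$. Otherwise, the *slots of $v$* are those with the first $h$ values of $t$.

Let $E(v)$ be the set of $y\in\Sigma^{\le m}$ that $M_i$ queries on at least $h-2q$ slots of $v$. These slots account for at most $qh$ queries, whereas $(q+1)(h-2q)=qh+1$. Therefore $|E(v)|\le q$. Put $E(v)=\emptyset$ for $|v|=m+1$, and define
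$$S(v)=\bigl(\{v\}\cup E(v0)\cup E(v1)\bigr)\setminus E(v).$$

Process the elements of $S(v)$ in order. Give each $y$ the first empty slot of $v$ on which $M_i$ does not query $y$. Such a slot exists, because $|S(v)|\le2q+1$ and at least $2q+1$ slots of $v$ avoid $y$.

To find the occupants at $v$, we only need the queries of $M_i$ on the slots of $v$, $v0$ and $v1$. This takes time $2^{O(|p|\log|p|)}$ in general and polynomial time for fixed $i$, which proves the first property.

Let $E=E(\lambda)$, where $\lambda$ is the empty string. For $x\notin E$, let $v$ be the longest prefix of $x$ with $x\notin E(v)$. Either $v=x$, or the next longer prefix shows that $x\in E(v0)\cup E(v1)$. In both cases $x\in S(v)$, so $x$ occupies a suitable slot. We find $v$ by examining at most $m+1$ prefixes. (Lemma 4.3) □

**Proof** (of Theorem 4.2)
Let $A$ be $r$-complete for $\mathcal C$, and let $D$ be the set of slots that have an occupant in $A$. By the closure hypothesis $D\in\mathcal C$, so some $M_i$ reduces $D$ to $A$. Apply Lemma 4.3 to this $i$, and set $a_m=|A\cap E|\bmod2$. A finite table handles small $m$.

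If $x\notin E$, find its slot $p$ and output $M_i^A(p)=D(p)=A(x)$. If $x\in E$, query the other elements of $E$ and add their parity to $a_m$. Either way we make at most $q$ nonadaptive queries, none of them $x$. (Theorem 4.2) □

PSPACE is not known to have the required closure property, but the conclusion for tt holds there too.

**Theorem 4.4** *Every tt-complete set for* PSPACE *has a nonadaptive one-bit autoreduction.*

Consider the computation that finds the occupant of a slot. If it has a small circuit, a polynomial-space machine can reconstruct it. If not, it is a hard truth table, and we can use it to derandomize an interactive proof. Dichotomies of this kind go back to Sipser [16] and Kabanets [11].

**Lemma 4.5** *Let $A$ be tt-complete for* PSPACE. *There are a constant $c$ and a nonadaptive polynomial-time machine $H$ such that $H^A(x,\tau)$ never queries $x$ and outputs either $A(x)$ or "?". It outputs "?" only if ${\rm size}^{\rm TQBF}(\tau)\le(|x|+\log|\tau|+2)^c$.*

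**Proof** (of Lemma 4.5)
By Shamir's theorem [15], the assertion "$A(x)=b$" has a public-coin interactive proof with perfect completeness and soundness error at most $1/2$. The correct prover computes each message in polynomial space from $x$, $b$ and the coins so far. Let $R$ be a tt-reduction that computes the bits of these messages from $A$.

A coin sequence $\rho$ *exposes* $b$ if the verifier rejects "$A(x)=b$" when the messages come from $R^{A_b}$. The queries needed to test this depend only on $x$, $b$ and $\rho$. No sequence exposes $A(x)$, and at least half of them expose $1-A(x)$. Exposure is a PSPACE predicate. So for fixed $x$ and $b$, a TQBF-oracle circuit of size at most a fixed polynomial $s(|x|)$ decides it.

The machine $H$ tries all sequences on the list that Lemma 2.2 gives for $\tau$ and $s(|x|)+\log|\tau|+3$. If one exposes some $b$, it outputs $1-b$. Otherwise it outputs "?", and Lemma 2.2 yields the size bound. (Lemma 4.5) □

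**Proof** (of Theorem 4.4)
Let $A$ be tt-complete for PSPACE. Let $N$ be a one-tape machine that computes occupants as in Lemma 4.3 for $r={\rm tt}$. Let $\tau(p)$ be its tableau on input $p$, padded so that its dimensions are powers of two. Since $N$ runs in exponential time, some polynomial $u$ satisfies $u(|p|)\ge(|p|+\log|\tau(p)|+2)^c$ for all slots $p$.

Define $D'$ by the following algorithm on input $p$. Try all TQBF-oracle circuits of size at most $u(|p|)$. For each, check cell by cell whether it describes a halting tableau of $N$ on $p$. If one does, read off the result, and accept iff $p$ has an occupant and it lies in $A$. If none does, reject. This takes polynomial space, so some $M_i$ reduces $D'$ to $A$.

For this $i$, define $a_m$ and treat small $m$ and $x\in E$ as in Theorem 4.2. For $x\notin E$, compute its slot $p$ and the tableau $\tau(p)$. This takes polynomial time because $i$ is fixed. Run $H^A(x,\tau(p))$ and $M_i^A(p)$ in parallel. Neither queries $x$.

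If $H$ outputs a bit, that bit is $A(x)$. Otherwise $\tau(p)$ has a circuit of size at most $u(|p|)$, so $M_i^A(p)=D'(p)=A(x)$. (Theorem 4.4) □

In all three theorems the advice set belongs to ${\rm P}^A$. Moreover, very few inputs need the advice.

**Corollary 4.6** *Each set in Theorems 4.1, 4.2 and 4.4 has an advice-free partial autoreduction of the stated type. It never errs, and it answers "?" on only polynomially many strings of length at most $n$. For $q$-tt and btt this number is $O(\log\log n)$.*

**Proof**
Let $m\ge|x|$ be least of the form $2^{2^j}$. In the nonadaptive cases, answer "?" iff $x\in E$. In Theorem 4.1, run $R$ on $\langle0^m,N\rangle$ with both $A_0$ and $A_1$. If the results agree, they equal $a_m$. They can disagree only if $x$ is among the polynomially many queries of $R^A$ on this input. □

## 4.3 Probabilistic and Uniform Autoreductions

Our first result on removing the advice contains Theorem 4.3 of [3] as the case $\mathcal C=\Delta_{k+1}^{\rm EXP}$. It also applies to EXPSPACE, EEXP and EEXPSPACE, for every $k$.

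**Theorem 4.7** *Let $\mathcal C$ be closed under exponential-time reductions that make queries of polynomial length and also have free access to ${\rm TQBF}_k$. Let $A$ be Turing-complete for $\mathcal C$. If the tally set $\{0^m : |A\cap\Sigma^{\le m}|\text{ is odd}\}$ lies in $\Delta_{k+1}^{\rm EXP}$, then $A$ is autoreducible.*

The second answers the question raised after Theorem 4.6 of [3].

**Theorem 4.8** *For every $k\ge0$, every tt-complete set for $\Delta_{k+1}^{\rm EXP}$ is probabilistically tt-autoreducible. The same holds with btt in place of tt.*

For the third, say that E is *hard for $Z$-circuits* if some set in ${\rm DTIME}[2^{O(n)}]$ requires $Z$-oracle circuits of size $2^{\Omega(n)}$ at all large lengths.

**Theorem 4.9**

1. *Let $k\ge1$. If* E *is hard for ${\rm TQBF}_k$-circuits, then all Turing-complete sets for $\Sigma_k^{\rm EXP}$ and $\Pi_k^{\rm EXP}$ are autoreducible.*
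2. *If* E *is hard for* TQBF*-circuits, then all tt-complete sets for* PSPACE *are tt-autoreducible.*

The conclusion of part 2 implies ${\rm NL}\ne{\rm NP}$ [3, Theorem 5.1], so proving it unconditionally would be a major separation.

The proofs let the two players play a game, which is the method of [3]. To avoid adaptivity we have them encode their moves with an error-correcting code. Hirahara [9] also used encodings, together with adaptive queries, to identify the honest one of two ${\rm EXP}^{\rm NP}$ oracles.

A *game for $L$* has a constant number $d$ of moves $y_1,\ldots,y_d$, each of length $\ell=\ell(|x|)\ge|x|$. Side $j\bmod2$ chooses $y_j$. A polynomial-time predicate $V(x,y_1,\ldots,y_d)$ names the winning side. A *strategy* is a function $\sigma$ such that side $L(x)$ wins whenever all its moves satisfy $y_j=\sigma(x,y_1,\ldots,y_{j-1})$.

**Lemma 4.10 (implicit in [3])** *Every $L\in\Delta_{k+1}^{\rm EXP}$ has a game with $\ell=2^{n^{O(1)}}$ and a strategy computable in time polynomial in $\ell$ with oracle ${\rm TQBF}_k$. For $L\in\Delta_{k+1}^{\rm P}$ we can take $\ell$ polynomial.*

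**Proof**
Each side $b$ first lists oracle answers that make the machine for $L$ output $b$, and loses if it fails to do so. If both succeed, the two runs first diverge on the answer to a common formula.

The next $k$ pairs of moves set its $k$ quantifier blocks, and one move of each pair is ignored. The side that claimed the formula true sets the existential blocks, and the other side the universal ones. The side whose claim matches the resulting truth value wins.

Side $L(x)$ wins by listing the true answers and then finding good settings by prefix search with ${\rm TQBF}_k$. □

**Lemma 4.11** *Let $L$ have a game with $\ell=2^{n^{O(1)}}$ and strategy $\sigma$. Let $\mathcal E$ consist of $L$ and all sets decided by exponential-time machines that first query $A$ on strings of polynomial length and then call $\sigma$ at most once.*

1. *If $A$ is Turing-hard for $\mathcal E$, some reduction from $L$ to $A$ never queries its input.*
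2. *If $A$ is tt-hard (btt-hard) for $\mathcal E$, some probabilistic tt-reduction (btt-reduction) from $L$ to $A$ never queries its input.*
3. *If $\ell$ is polynomial and $A$ is tt-hard for the polynomial-time analogue of $\mathcal E$, some deterministic tt-reduction from $L$ to $A$ never queries its input.*

**Proof** (of Lemma 4.11)
Fix $\delta>0$ and polynomial-time maps Enc and Dec, with $|{\rm Enc}(y)|$ linear in $|y|$, such that ${\rm Dec}(W)=y$ whenever $W$ is within relative distance $\delta$ of ${\rm Enc}(y)$ [17]. On other words Dec returns an arbitrary string of the right length.

Let $R$ reduce $L$ to $A$. Put $(O_1,O_0)=(A_1,A_0)$ if $R^{A_1}(x)=1$, and $(O_1,O_0)=(A_0,A_1)$ otherwise. If $R^{A_0}(x)=R^{A_1}(x)$, we output this value. In the remaining case $O_{L(x)}=A$.

We define words $W_1,\ldots,W_d$, depending on $x$, by induction. Let $B_j$ be the set of $\langle x,t\rangle$ such that bit $t$ of
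$${\rm Enc}\bigl(\sigma(x,{\rm Dec}(W_1),\ldots,{\rm Dec}(W_{j-1}))\bigr)$$
is 1. The earlier words are computable in exponential time from polynomial-length queries to $A$, so $B_j\in\mathcal E$. Fix a reduction $R_j$ from $B_j$ to $A$, and let bit $t$ of $W_j$ be $R_j^{O_{j\bmod2}}(\langle x,t\rangle)$. We say that side $j\bmod 2$ *supplies* $W_j$. Whatever side $L(x)$ supplies in this way is the intended string.

Let $W=W_1\cdots W_d$. Let $P$ consist of the pairs $(x,W_1'\cdots W_d')$ of the same format in which every odd-numbered block is a codeword and
$$V(x,{\rm Dec}(W'_1),\ldots,{\rm Dec}(W'_d))=1 .$$

If $L(x)=1$, then side 1 supplies codewords and follows $\sigma$, so $(x,W)\in P$.

If $L(x)=0$, then $W$ has relative distance more than $\delta/d$ from every $W'$ with $(x,W')\in P$. Otherwise each $W_j$ would be within distance $\delta$ of $W'_j$. One of these two is a codeword, namely $W_j$ for even $j$ and $W'_j$ for odd $j$, so they would decode to the same move. Then side 1 would win a play in which side 0 follows $\sigma$, which is impossible.

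It remains to distinguish the two cases.

1. Side 1 supplies the tableau of a one-tape machine deciding whether $(x,W)\in P$. That the supplied table is an accepting tableau on $(x,W)$ is a conjunction of exponentially many local conditions, each involving $O(1)$ bits of the table and of $W$. Side 0 supplies the index of the first violated condition, or of the first condition if none is violated. The bits of both intended strings form sets in $\mathcal E$. We accept unless the index names a violated condition. If $L(x)=1$, no condition is violated. If $L(x)=0$, one is, and side 0 names it.

2. Side 1 supplies the proof $\pi$ of Lemma 2.3 for $\varepsilon=\delta/d$, taken to be all zeros if $(x,W)\notin P$. We run the verifier. Its coins determine $O(1)$ calls to fixed nonadaptive reductions. These make the same queries for $O_0$ as for $O_1$, so we can run them in parallel with $R$.

3. Here $W$ has polynomial length. We read all of it in parallel with $R$ and test whether $(x,W)\in P$. (Lemma 4.11) □

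An exponential autoreduction can always read all of $W$ and test membership in $P$ directly. With that change Lemmas 4.10 and 4.11(1) relativize, which justifies the assertion before Theorem 3.1.

**Proof** (of Theorem 4.7)
The census set of $A$ is in $\mathcal C$, so Theorem 4.1 applies. Let $L=\{x\mid a_{|x|}=1\}$ and take the game of Lemma 4.10. Then $\mathcal E\subseteq\mathcal C$, so Lemma 4.11(1) computes $a_{|x|}$ without querying $x$. □

**Proof** (of Theorem 4.8)
Apply Lemmas 4.10 and 4.11(2) with $L=A$, noting that $\mathcal E\subseteq\Delta_{k+1}^{\rm EXP}$. □

**Proof** (of Theorem 4.9)
Suppose E is hard for $Z$-circuits. For any polynomial $s$, we can then compute in time polynomial in $n$ a table $\tau$ with ${\rm size}^Z(\tau)>s(n)$: take the truth table of the hard set at a large enough length $O(\log n)$. Part 2 now follows from Lemma 4.5.

For part 1, by complementation it suffices to treat a Turing-complete set $A$ for $\Sigma_k^{\rm EXP}$. The quantifier characterization of $A$ is a game for $A$ with $k$ moves. In each position, the set $Y$ of winning moves for the side to move is a $\Pi_{k-1}^{\rm P}$ predicate, measured in terms of $\ell$.

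We find a winning move by derandomized isolation, as Klivans and van Melkebeek [12] do for SAT. By Valiant and Vazirani [20], a random string of length polynomial in $\ell$ describes polynomially many affine subspaces $F$ with the following property. If $Y\neq\emptyset$, then with probability at least $1/2$ one of them satisfies $|Y\cap F|=1$. A ${\rm TQBF}_k$-oracle circuit of size polynomial in $\ell$ recognizes this event. So Lemma 2.2 gives, in time polynomial in $\ell$, a list of subspaces that includes such an $F$.

For every listed $F$, ask whether $Y\cap F$ has at least one element, whether it has at least two, and, for each $t$, whether it has an element with bit $t$ equal to 1. The answers reveal an element of $Y$. Thus we have a strategy $\sigma$ that uses one batch of nonadaptive $\Sigma_k^{\rm P}$ queries.

Every set in $\mathcal E$ is now decidable in exponential time with two batches of $\Sigma_k^{\rm P}$ queries. The first decides $A$ on all strings up to some polynomial length, and the second serves $\sigma$. We simulate such a machine by the census technique [8]:

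- Binary search with a $\Sigma_k^{\rm EXP}$ oracle finds the number of positive answers in the first batch, in polynomial time.
- Given that number, a $\Sigma_k^{\rm EXP}$ machine can guess and verify all the positive answers, and so compute the second batch. Another binary search finds the number of positive answers there.
- Given both numbers, one more query yields the result.

Hence $\mathcal E\subseteq{\rm P}^A$, and Lemma 4.11(1) with $L=A$ gives an autoreduction. (Theorem 4.9) □

# 5 Separation Results

We prove no new separation of classes. However, the one-bit theorems show that a counterexample to any of the five questions of [3] would yield a separation witnessed by a tally set.

**Theorem 5.1** *In each row of Figure 1, if some complete set has no autoreduction of the given type, then the last column contains a tally set.*

| complete sets | autoreduction | consequence in [3] | tally set in |
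|---|---|---|---|
| T, EXPSPACE | T | PH ≠ PSPACE | EXPSPACE ∖ EXPH |
| T, EEXP | T | PH ≠ EXP | EEXP ∖ EXPH |
| tt, PSPACE | tt | PH ≠ PSPACE | PSPACE ∖ PH |
| tt, EXP | tt | PH ≠ EXP | EXP ∖ PH |
| tt, EXPSPACE | probabilistic tt | P ≠ PSPACE | EXPSPACE ∖ EXPH |

Figure 1: Consequences of a negative answer

**Proof** (of Theorem 5.1)
Let $A$ be complete. It has a one-bit autoreduction by Theorem 4.1, 4.2 or 4.4. The advice set lies in ${\rm P}^A$, and hence in the class under consideration.

Suppose it also lies in EXPH, or in PH for rows 3 and 4. Apply Lemmas 4.10 and 4.11 to $L=\{x\mid a_{|x|}=1\}$. Use part 1 for the first two rows, part 3 for the next two, and part 2 for the last. In each case the class contains the relevant version of $\mathcal E$, so we obtain $a_{|x|}$ without querying $x$. In parallel, run the one-bit autoreduction with both values of the bit. Selecting the right run gives an autoreduction of the required type. □

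Each conclusion implies the earlier one, directly or by padding. In the last row, padding now gives ${\rm PH}\ne{\rm PSPACE}$ rather than ${\rm P}\ne{\rm PSPACE}$.

# 6 Conclusion

For Turing and truth-table reductions, the complete sets of all exponential classes are within one bit of advice of being autoreducible. The structural difference found in [3] thus comes down to whether an autoreduction can compute that bit.

The main open problem is to remove the bit for NEXP without a hypothesis. Theorem 4.9 suggests that the statement is true. Theorem 3.1 shows that a proof would have to be nonrelativizing even for autoreductions that run in exponential time.

It would also be interesting to know whether the tt-complete sets for NP have nonadaptive one-bit autoreductions, and whether a standard hardness assumption removes the bit for the tt-complete sets for EXP.
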